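\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\vep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Dominated splittings and specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sumi, Varandas and Yamamoto showed that specification fails for a partially
hyperbolic diffeomorphism with two saddles of different indices, provided that
the stable or unstable manifold of one saddle is a strong leaf. We give a short
proof of their theorem, based on a single invariant cone in a single chart.
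It uses no foliations or holonomies, and it applies to dominated splittings in
which neither bundle is uniformly hyperbolic.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A homeomorphism $f$ of a compact metric space $(X,d)$ has the
\emph{specification property} if every $\vep>0$ admits an integer
$N=N(\vep)\ge1$ with the following property. Given points $x_1,\dots,x_k\in X$
and finite intervals of integers $I_1,\dots,I_k$ at mutual distance at least
$N$, some $x\in X$ satisfies
\[
d(f^j(x),f^j(x_i))\le\vep\qquad(j\in I_i,\ 1\le i\le k).
\]
The notion goes back to Bowen \cite{Bo}, who established it for mixing
hyperbolic basic sets.

For diffeomorphisms, specification is closely tied to hyperbolicity. It holds
$C^1$-robustly only for transitive Anosov diffeomorphisms \cite{SSY}, and a
$C^1$-generic system that has it is Anosov \cite{MSY}. These results do not
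decide whether a given non-hyperbolic map has the property. For the related
shadowing property, Bonatti, D\'iaz and Turcat \cite{BDT} found an obstruction
in the coexistence of saddles of different indices. Sumi, Varandas and Yamamoto
\cite{SVY} then obtained such an obstruction to specification, and the purpose
of this note is to simplify its proof. We fix some terminology before recalling
their statement.

Let $f$ be a $C^1$-diffeomorphism of a closed Riemannian manifold $M$. A
$Df$-invariant splitting $TM=E\oplus F$ into bundles of constant dimension is
\emph{dominated} if, for some $k\ge1$,
\begin{equation}\label{dom}
\frac{\|D_xf^k(e)\|}{\|e\|}\le\frac12\,\frac{\|D_xf^k(w)\|}{\|w\|}
\end{equation}
for all $x\in M$ and all non-zero $e\in E(x)$, $w\in F(x)$. We allow one of the
bundles to be zero. Dominated splittings are continuous
\cite[Appendix B]{BDV}. An invariant splitting $TM=E^s\oplus E^c\oplus E^u$ is
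\emph{partially hyperbolic} if $E^s\oplus(E^c\oplus E^u)$ and
$(E^s\oplus E^c)\oplus E^u$ are dominated, $E^s$ is uniformly contracted, $E^u$
is uniformly expanded, and $E^s\oplus E^u\neq0$ (see also
Remark~\ref{plaques}). The \emph{index} of a hyperbolic periodic point $p$ is
$\dim W^u(p)$, and $p$ is a \emph{saddle} if $0<\dim W^u(p)<\dim M$.

\begin{thm}[\cite{SVY}]\label{svy}
Suppose that $f$ has a partially hyperbolic splitting $E^s\oplus E^c\oplus E^u$
and hyperbolic periodic points $p,q$ with
\[
\dim E^u=\dim W^u(p)<\dim W^u(q)
\quad\text{or}\quad
\dim E^s=\dim W^s(q)<\dim W^s(p).
\]
Then $f$ does not have the specification property.
\end{thm}

Versions of this result were later proved for flows \cite{SVY2} and for the
gluing orbit property \cite{BTV}. The proof in \cite{SVY} looks for an unstable
disk in $W^u(p)$ whose $N$-th iterate misses the local stable manifold of $q$.
It finds one by combining the density of $W^u(p)$, the strong unstable
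foliation, and a nowhere-density argument for the images of finitely many
holonomy maps. It also needs a proposition from \cite{BDT} to locate the tracing
point. Our proof dispenses with all of these steps, and with uniform contraction
and expansion as well.

\begin{maintheorem}\label{main}
Suppose that $f$ has a dominated splitting $TM=E\oplus F$ and hyperbolic
periodic points $p,q$ with
\[
\dim F=\dim W^u(p)\neq\dim W^u(q).
\]
Then $f$ does not have the specification property.
\end{maintheorem}

This contains Theorem~\ref{svy}. In its first case take $F=E^u$. In its second
case take $F=E^c\oplus E^u$ and exchange the names of $p$ and $q$.

The idea is to ask how orbits \emph{leave} $q$, rather than whether they reach
it. Say that $q$ has the larger index. Orbits that start in a fixed compact
piece of $W^u(p)$ and linger near $q$ can only leave close to a cone around
$F(q)$. But $W^u(q)$ has too large a dimension to fit in that cone, and
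specification lets these orbits follow any point of $W^u(q)$.

The tools are not new. Cone invariance for differences of nearby points is
familiar from the Hadamard--Perron theorem \cite[Section 6.2]{KH}, and the
picture above is that of Palis's inclination lemma \cite{Pa}. The limiting
argument of Lemma~\ref{glue} is taken from \cite{SVY}, and the standard argument
of Lemma~\ref{tangent} also appears in \cite[Section 3]{SVY2}. Our contribution
is the choice of the orbits to be traced, together with the comparison of each
tracing orbit with the limit of the tracing orbits.

Let $\mathcal{SPH}_1(M)$ be the $C^1$-open set of partially hyperbolic
diffeomorphisms with $\dim E^c=1$ and $E^s,E^u\ne0$. In the next statement, case
(a) is due to \cite{SVY}, while case (b) requires no uniformly hyperbolic
bundle.

\begin{maincorollary}\label{cor1}
Let $f$ have two saddles of different indices. Specification fails for $f$ if
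\begin{itemize}
\item[(a)] $f\in\mathcal{SPH}_1(M)$, or
\item[(b)] $\dim M=3$ and $f$ has a dominated splitting into two non-zero
bundles.
\end{itemize}
\end{maincorollary}

We also recover the remaining applications in \cite{SVY}. Write
$\mathcal{RNT}$ for the $C^1$-interior of the set of transitive non-hyperbolic
diffeomorphisms of $M$.

\begin{maincorollary}\label{cor2}
Specification fails on a $C^1$-open and dense subset of
$\mathcal{RNT}\cap\mathcal{SPH}_1(M)$. If $\dim M=3$, it fails on a $C^1$-open
and dense subset of $\mathcal{RNT}$.
\end{maincorollary}

\section{Proof of Theorem \ref{main}}

We begin with some normalizations. Specification passes to $f^{-1}$ and to the
powers of $f$, as one sees by reflecting or dilating the intervals $I_i$. The
splitting $F\oplus E$ is dominated for $f^{-1}$, so after inverting $f$ if
necessary we may assume that
\[
\dim F=\dim W^u(p)<\dim W^u(q).
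\]
Neither specification nor domination depends on the Riemannian metric, so we
take one that is Euclidean in a chart centered at $q$. Near $q$ we then write
$q=0$ and $d(a,b)=|a-b|$, and we regard points and tangent vectors as elements
of $T_qM$. Finally, replacing $f$ by a power, we assume that $p$ and $q$ are
fixed and that \eqref{dom} holds with $k=1$.

For a fixed point $o$, put
\[
W^u_\vep(o)=\{x\in M: d(f^{-j}(x),o)\le\vep\text{ for all }j\ge0\}.
\]
This set is compact. We use the unstable manifold theorem
\cite[Section 6.2]{KH} in the following form. If $o$ is hyperbolic, there is an
embedded open $C^1$-disk $W^u_\loc(o)\subset W^u(o)$, tangent at $o$ to the
expanding subspace of $D_of$, such that for all small $\vep>0$ the set
$W^u_\vep(o)$ is a neighborhood of $o$ in $W^u_\loc(o)$.

\begin{lem}\label{glue}
Assume specification, and let $\vep>0$ and $N=N(\vep)$. For all $x\in M$ and
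$n\ge0$ there is $z\in f^N(W^u_\vep(p))$ with $d(f^j(z),f^j(x))\le\vep$ for
$0\le j\le n$.
\end{lem}

\begin{proof}
Trace the orbit of $p$ on $[-N-m,-N]$ and the orbit of $x$ on $[0,n]$. Let $z$
be an accumulation point of the tracing points as $m\to\infty$.
\end{proof}

\begin{lem}\label{tangent}
$T_xW^u(p)=F(x)$ for every $x\in W^u(p)$.
\end{lem}

\begin{proof}
By \eqref{dom}, the eigenvalues of $D_pf$ on $F(p)$ have larger modulus than
those on $E(p)$. As $\dim F=\dim W^u(p)$, this gives $T_pW^u(p)=F(p)$. Suppose
that $v\in T_xW^u(p)$ is not in $F(x)$. By \eqref{dom}, the directions of
$D_xf^{-n}(v)$ accumulate only in $E(p)$. For large $n$ they are also tangent to
$W^u_\loc(p)$ at $f^{-n}(x)\to p$, so they accumulate only in $F(p)$, which is
absurd. Hence $T_xW^u(p)\subset F(x)$, and the dimensions agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the closed cone
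\[
\cC=\{e+w: e\in E(q),\ w\in F(q),\ |e|\le|w|\}.
\]
By \eqref{dom}, $D_qf$ sends the unit vectors of $\cC$ into the interior of
$\cC$. By compactness, every linear map close to $D_qf$ sends $\cC$ into $\cC$.
Now $f(a)-f(b)=L(a-b)$ with $L=\int_0^1D_{b+t(a-b)}f\,dt$, and $L$ is close to
$D_qf$ when $a$ and $b$ are close to $q$. Using also the continuity of $F$, we
can therefore fix $r>0$ so small that the ball $B=\{|x|\le2r\}$ satisfies
\begin{gather}
a,b\in B,\ \ a-b\in\cC\quad\Longrightarrow\quad f(a)-f(b)\in\cC,\label{cone}\\
x\in B\quad\Longrightarrow\quad
F(x)\setminus\{0\}\subset\operatorname{int}\cC.\label{inside}
\end{gather}

Since $\dim W^u(q)>\dim F$, the space $T_qW^u(q)$ contains a non-zero vector of
$E(q)$. This vector lies outside $\cC$. Moving slightly along a curve in
$W^u_\loc(q)$ tangent to it, we find a point
\[
y\in W^u(q)\cap W^u_r(q),\qquad y\notin\cC.
\]
Choose $\vep\in(0,r)$ such that $2\vep<\operatorname{dist}(y,\cC)$ and
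$W^u_\vep(p)\subset W^u_\loc(p)$.

Suppose that $f$ has the specification property. Lemma~\ref{glue}, applied to
$x=f^{-n}(y)$, gives points $z_n$ of the compact set $f^N(W^u_\vep(p))$ with
\begin{equation}\label{zn}
|f^j(z_n)-f^{j-n}(y)|\le\vep\qquad(0\le j\le n).
\end{equation}
Along a subsequence, $z_n$ converges to a point $z$ of the same set. Letting
$n\to\infty$ in \eqref{zn} with $j$ fixed, we get
\begin{equation}\label{z}
|f^j(z)|\le\vep\qquad(j\ge0).
\end{equation}
In particular $f^j(z_n)$ and $f^j(z)$ belong to $B$ for $0\le j\le n$.

The points $z_n$ and $z$ lie on the embedded $C^1$-disk $f^N(W^u_\loc(p))$,
whose tangent space at $z$ is $F(z)$ by Lemma~\ref{tangent}. So \eqref{inside}
shows that $z_n-z\in\cC$ for all large $n$ in the subsequence. Applying
\eqref{cone} $n$ times, we obtain
\[
f^n(z_n)-f^n(z)\in\cC.
\]
By \eqref{zn} and \eqref{z}, this vector is within $2\vep$ of $y$. This
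contradicts the choice of $\vep$.
\end{proof}

\begin{rem}\label{plaques}
The definition of partial hyperbolicity in \cite{SVY} leaves domination
implicit, and the proof there works with the invariant foliation tangent to
$E^u$ that domination provides. Our argument also proves Theorem~\ref{svy} if
one assumes this foliation instead of domination, with plaques in place of the
cone. Consider the first case, the second being symmetric, with $p$ and $q$
fixed. The leaf through $p$ is invariant, lies in $W^u(p)$ and has the same
dimension, so it equals $W^u(p)$. Let $\pi$ be the transverse coordinate of a
foliation box around $q$. In a sufficiently small sub-box, $\pi(a)=\pi(b)$
implies $\pi(f(a))=\pi(f(b))$. For small $r$, since $\dim W^u(q)>\dim E^u$,
there is $y\in W^u(q)\cap W^u_r(q)$ with $\pi(y)\ne\pi(q)$. The points $z_n$ and
$z$ constructed above eventually share a plaque, so
$\pi(f^n(z_n))=\pi(f^n(z))$. For small $\vep$ this contradicts \eqref{zn} and
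\eqref{z}.
\end{rem}

\section{Proofs of corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
In case (a) the only possible indices are $\dim E^u$ and $\dim E^u+1$, and we
put $F=E^u$. In case (b) the two indices are $1$ and $2$, and $\dim F\in\{1,2\}$.
In both cases exactly one of the two saddles has index $\dim F$, so
Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We argue as in \cite{SVY}. By \cite[Theorem 3.1]{AD}, the diffeomorphisms in
some open and dense subset $\mathcal P$ of $\mathcal{RNT}$ have two saddles of
different indices. Since $\mathcal{SPH}_1(M)$ is open, Corollary~\ref{cor1}(a)
applied on $\mathcal P\cap\mathcal{SPH}_1(M)$ gives the first assertion. By
\cite{DPU}, a robustly transitive diffeomorphism of a closed three-manifold has
a dominated splitting into two non-zero bundles. Corollary~\ref{cor1}(b) applied
on $\mathcal P$ then gives the second.
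\end{proof}

\end{document}
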